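\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}
\title{Exponentially small superfluid stiffness of strongly coupled dipolar fermions in a two-dimensional lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous bounds on the superfluid stiffness of fermionic dipoles in a square lattice, keeping the full $1/r^3$ interaction. Mean-field theory predicts that the Berezinskii-Kosterlitz-Thouless temperature of the paired state saturates at a fixed fraction of the hopping $t$ as the coupling $g$ grows. We prove that this happens in no equilibrium phase. For dipoles tilted by at least $45^\circ$ toward a lattice axis, the transition temperature is at most $Ct\exp[-c(g/t)^{1/7}]$ at every filling. For dipoles along the axis, an explicit bound excludes the mean-field value $0.12t$ once $g\ge13t$. We finally obtain a power-law suppression for every orientation and every trapping potential.
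\end{abstract}
\maketitle

\section{Introduction}
Experiments with dipolar gases now reach both quantum degeneracy and strong coupling. Degenerate Fermi gases of KRb~\cite{DeMarco} and NaK~\cite{Schindewolf} molecules have been produced, and checkerboard and stripe solids of bosonic erbium have been imaged in a square lattice~\cite{Su}. For fermions in such a lattice, theory predicts density waves, bond order and $p$-wave pairing~\cite{Mikelsons,Gadsbolle0,Bhongale}. Supersolids, in which pairing survives inside the density ordered phase, have been predicted in closely related models~\cite{He,Zeng,Wu}.

Gadsb\o lle and Bruun~\cite{Gadsbolle} calculated the melting temperatures of the lattice phases in mean-field theory. They found that the Berezinskii-Kosterlitz-Thouless (BKT) temperature of the uniform paired state saturates at $T_{\rm BKT}\sim t$ when the coupling $g$ is much larger than the hopping $t$, with $T_{\rm BKT}\simeq0.12t$ for in-plane dipoles at one third filling. They also noted that mean-field stripes replace this state for $g/t>1.15$. This leaves open whether superfluidity on the scale $t$ survives at another filling or orientation, or in a supersolid. The general bound on the stiffness in terms of the kinetic energy~\cite{Scalapino,Paramekanti} gives $T_{\rm BKT}\le{\rm const}\times t$, as shown by Hazra, Verma and Randeria~\cite{Hazra}, and so allows the saturation. Bounds based on a low-energy effective Hamiltonian~\cite{PRT,Mao} can be smaller, but they involve expectation values in the interacting state.

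Here we settle the question for the exact Hamiltonian. Our main result is that, for dipoles tilted by at least $45^\circ$ from the normal toward a lattice axis,
\begin{equation}
T_{\rm BKT}\le Ct\exp\left[-c\,(g/t)^{1/7}\right]
\label{main}
\end{equation}
at every filling, with absolute constants $C,c>0$. The transition temperature thus vanishes to all orders in $t/g$, including the order $t^2/g$ expected for tightly bound pairs. We first bound the energy of a broken stripe, which already gives a numerical bound on $T_{\rm BKT}$. We then eliminate virtual hopping to high order and prove Eq.~(\ref{main}). Finally, we show that $T_{\rm BKT}/t\to0$ for every orientation, using a local estimate which also holds in a trap.

\section{Model}
Spinless fermions occupy a periodic square lattice with $N_L=L^2$ sites. We set the lattice constant, $k_B$ and $\hbar$ to one. The Hamiltonian is $\hat H=\hat K+\hat H_0$ with
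\begin{gather}
\hat K=-t\sum_b\hat h_b,\qquad \hat h_b=\hat c_i^\dagger\hat c_j+\hat c_j^\dagger\hat c_i,\\
\hat H_0=\frac12\sum_{ij}V_{ij}\hat n_i\hat n_j+\sum_i(U_i-\mu)\hat n_i ,
\end{gather}
where $b=\langle ij\rangle$ runs over nearest neighbor bonds. The matrix $V_{ij}$ is the sum over periodic images of
\begin{equation}
V_D(\mathbf r)=\frac g{r^3}\left[1-3\cos^2(\phi_P-\phi)\sin^2\theta_P\right],
\end{equation}
with $V_D(0)=0$. Here $\phi$ is the polar angle of $\mathbf r$, and $(\theta_P,\phi_P)$ is the direction of the dipoles. The element $V_{ii}$ only shifts $\mu$. The eigenvalues of $V$ are $\tilde V(\mathbf k)=\sum_{\mathbf r}V_D(\mathbf r)e^{-i\mathbf k\cdot\mathbf r}$. The external potential $U_i$ is zero until we discuss the trap.

We write $H_0(n)$ for the value of $\hat H_0$ in a configuration $n=\{n_i\}$ and work in the grand canonical ensemble. The letters $C$ and $c$ denote positive constants which may change from line to line. They never depend on $t$, $g$, $T$, $L$ or $\mu$, so all fillings are covered at once.

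A twist along $x$ multiplies each hop in the $\pm x$ direction by $e^{\pm iA}$, which twists the phase of a pair by $2A$ per site. With $\Omega(A)$ the grand potential, the stiffness is
\begin{equation}
J_x=\frac{\Omega''(0)}{4N_L},
\end{equation}
and likewise for $J_y$. Following Ref.~\cite{Gadsbolle}, we use the BKT criterion~\cite{Nelson} in the form
\begin{equation}
T\le\frac\pi4(J_x+J_y).
\label{NK}
\end{equation}
We define $T_{\rm BKT}$ as the supremum of the temperatures at which Eq.~(\ref{NK}) holds, with the upper limit $L\to\infty$ taken on the right. Using the geometric mean of $J_x$ and $J_y$ would only lower it.

For any smooth Hermitian family $\hat H(A)$, the paramagnetic part of the second order response is non-positive~\cite{Scalapino,Hazra}. Hence
\begin{equation}
\Omega''(0)\le\langle\hat H''(0)\rangle .
\label{dia}
\end{equation}
For the twisted Hamiltonian itself, this reads
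\begin{equation}
J_x\le\frac t{4N_L}\sum_{b\parallel x}\langle\hat h_b\rangle\le\frac t4 .
\label{kin}
\end{equation}
Thus $T_{\rm BKT}\le\pi t/8$, and only temperatures $T\le t$ matter.

\section{Energy of broken stripes}
We take $\phi_P=0$ and $\sigma=\sin^2\theta_P\ge1/2$ in this and the next two sections. A \emph{stripe configuration} is one in which each row along $x$ is either full or empty. A horizontal bond is \emph{broken} if exactly one of its sites is occupied, and $N_b(n)$ is the number of broken bonds.

Let $n^{(x)}$ be the stripe configuration obtained by copying column $x$ of $n$ to all columns. For any function $F$ of the configuration, put
\begin{equation}
\bar F(n)=\frac1L\sum_xF(n^{(x)}).
\end{equation}
In $\bar H_0$, particles interact only within a column, through the potential $v(y)=\sum_xV_{(x,y),0}$. Therefore
\begin{equation}
H_0(n)-\bar H_0(n)=Q(n)\equiv\tfrac12\,n\cdot Mn,
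\end{equation}
where $M$ has eigenvalues $\tilde V(\mathbf k)-\tilde V(0,k_y)$. We now show that there is a constant $\gamma>0$ such that
\begin{equation}
Q(\psi)\ge\gamma g\sum_i(\psi_{i+e_x}-\psi_i)^2
\label{Q}
\end{equation}
for every real $\psi$. In particular, $M\ge0$ and $Q(n)\ge\gamma gN_b(n)$.

We use a Laplace representation of the kind familiar from reflection positivity~\cite{FILS,GLL}. The interaction equals $g[(1-2\sigma)\partial_x^2+(1-\sigma)\partial_y^2]r^{-1}$. The Fourier transform of $r^{-1}$ in $y$ is $2\int_{|q|}^\infty d\lambda\,e^{-\lambda|x|}(\lambda^2-q^2)^{-1/2}$. For $x\ne0$, Poisson summation then gives
\begin{align}
\Gamma(x,k_y)&\equiv-\sum_yV_D(x,y)e^{-ik_yy}\nonumber\\
&=2g\sum_q\int_{|q|}^\infty\! d\lambda\,e^{-\lambda|x|}
\frac{(2\sigma-1)\lambda^2+(1-\sigma)q^2}{\sqrt{\lambda^2-q^2}},
\label{Laplace}
\end{align}
where $q\in k_y+2\pi\mathbb Z$ and the term $q=0$ follows by continuity. The weight of $e^{-\lambda|x|}$ is non-negative. With $z=e^{-\lambda}$, we have
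\begin{align}
\sum_xz^{|x|}(1-\cos k_xx)&=\frac{2z(1+z)(1-\cos k_x)}{(1-z)(1-2z\cos k_x+z^2)}\nonumber\\
&\ge2z(1-\cos k_x).
\end{align}
Integrating against the weight yields
\begin{equation}
\tilde V(\mathbf k)-\tilde V(0,k_y)\ge2\Gamma(1,k_y)(1-\cos k_x).
\end{equation}
This proves Eq.~(\ref{Q}) with $\gamma=\min\Gamma(1,k_y)/2g$. The minimum over $k_y$ and $\sigma\in[1/2,1]$ is positive, because Eq.~(\ref{Laplace}) is continuous and strictly positive.

For in-plane dipoles, $\Gamma(1,k_y)=g\sum_y(2-y^2)(1+y^2)^{-5/2}\cos k_yy$, so that
\begin{equation}
\frac{\Gamma(1,k_y)}{2g}\ge1-\frac1{2^{5/2}}-\frac2{5^{5/2}}-\sum_{y\ge3}\frac1{y^3}>0.7 .
\end{equation}
We may then take $\gamma=0.7$.

An explicit bound on $T_{\rm BKT}$ follows. Let $u^2=\langle N_b\rangle/N_L$, which is the probability that a given horizontal bond is broken. A horizontal hop acts only on a broken bond, so $|\langle\hat h_b\rangle|\le u^2$. A vertical hop switches an adjacent horizontal bond between broken and unbroken, so the Cauchy-Schwarz inequality gives $|\langle\hat h_b\rangle|\le2u$.

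The entropy $\mathcal S$ is at most the Shannon entropy of the occupations. These are fixed by one column and the set of broken bonds, whence
\begin{equation}
\mathcal S-L\ln2\le N_Lu^2\ln(e/u^2)\le1.22N_Lu .
\end{equation}
Let $E_0$ be the minimum of $H_0$ over stripe configurations. Then $\langle\hat H\rangle-T\mathcal S=\Omega\le E_0$, while $H_0\ge E_0+\gamma gN_b$. For $\gamma g>t$ and $L\to\infty$, these inequalities and Eqs.~(\ref{NK}) and (\ref{kin}) show that a superfluid must satisfy
\begin{equation}
T\le\frac{\pi t}{16}(2u+u^2),\qquad u\le\frac{2t+1.22T}{\gamma g-t}.
\label{explicit}
\end{equation}
Take $\gamma=0.7$ and $g\ge13t$. Inserting $T\le\pi t/8$ gives $T<0.139t$, and inserting this again gives $T<0.1193t$. The saturation value $0.12t$ is therefore excluded at every filling.

\section{Elimination of virtual hopping}
Equation (\ref{explicit}) is of order $t^2/g$ because it counts virtual hops, which contribute to the kinetic energy. We now remove them by a unitary transformation of the twisted Hamiltonian. Applying Eq.~(\ref{dia}) after such a transformation is the idea of Refs.~\cite{PRT,Mao}. The iteration, its truncation at a coupling dependent order, and the cutoff on small denominators follow Refs.~\cite{Datta,Abanin,DeRoeck}. We must in addition handle the dipolar tail here, and the surviving resonances in the next section.

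Set $g=1$ and define
\begin{equation}
p=\lfloor c_0t^{-1/7}\rfloor,\qquad\rho=C_0\sqrt p .
\end{equation}
We first choose $C_0$ large. We then choose $c_0$ small enough for the finitely many conditions on $tp^7\le c_0^7$ that occur below. We assume $L>2p$, and also $p\ge1$, since otherwise Eq.~(\ref{main}) follows from Eq.~(\ref{kin}).

A \emph{term} $W$ of order $m\ge1$ is a product of $m$ nearest neighbor hops $\hat c_j^\dagger\hat c_i$, multiplied on the right by a function $F(\hat n)$. It comes with a set $X$ containing the sites of the hops and all sites on which $F$ depends. We write $|W|=\max|F|$. A term takes a configuration $n$ to a multiple of $n+\delta$, where $\delta$ is fixed and has at most $2m$ non-zero entries. Terms with some $|\delta_k|>1$ vanish and are dropped.

Under the twist, $W$ is multiplied by $e^{iAd}$, where $d$ is the total displacement of its hops along the twist, and $|d|\le m$. A product $WW'$ is a term with set $X\cup X'$ and size at most $|W||W'|$, in which $m$, $\delta$ and $d$ add. The construction below therefore holds for all real $A$ with the same functions $F$.

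For a sum $G$ over a translation invariant family of terms, define
\begin{equation}
\|G\|_\kappa=\frac1{N_L}\sum_W3^m|W|\,e^{\kappa|X|}\left(1+\frac{{\rm diam}X}\rho\right).
\label{norm}
\end{equation}
Terms with disjoint sets commute. For overlapping sets the weight in Eq.~(\ref{norm}) is submultiplicative, and at most $|X||X'|$ translates of $X'$ overlap $X$. Using $|X|\le e^{\eta|X|}/(e\eta)$, we get
\begin{equation}
\|[S,G]\|_\kappa\le\frac2{e^2\eta\eta'}\|S\|_{\kappa+\eta}\|G\|_{\kappa+\eta'} .
\end{equation}
Apply this $k$ times with margins $\eta/2$ and $\eta/2k$, and use $k^k\le e^kk!$. With ${\rm ad}_SG=[S,G]$, the result is
\begin{equation}
\|{\rm ad}_S^kG\|_{\kappa-\eta}\le k!\left(3\|S\|_\kappa/\eta^2\right)^k\|G\|_\kappa .
\label{ad}
\end{equation}

Next we consider the energy denominators. Split $V=V^<+V^>$, where $V^<$ contains the elements with distance at most $\rho$. The energy change $E=H_0(n+\delta)-H_0(n)$ of a term is independent of $\mu$ and splits accordingly into $E^<+E^>$, with
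\begin{equation}
E^>=\sum_k(V^>\delta)_k\left(n_k+\tfrac12\delta_k\right).
\label{far}
\end{equation}
A single hop contributes $O(r^{-4})$ to $(V^>\delta)_k$ at distance $r>\rho+1$. It contributes $O(\rho^{-3})$ on the $O(\rho)$ sites with $|r-\rho|\le1$, and nothing at shorter distances. For order $m\le p$, we thus have
\begin{equation}
\sum_k|(V^>\delta)_k|\left(1+\frac{{\rm dist}(k,X)}\rho\right)\le\frac{Cp}{\rho^2}\le\frac\gamma{100}.
\label{tail}
\end{equation}
The last inequality fixes $C_0$.

Write $W=W^{\rm res}+W^{\rm non}$ by restricting $F$ to $|E^<|\le\gamma/2$ and $|E^<|>\gamma/2$, respectively. The resonant part changes $H_0$ by less than $\gamma$. For the other part, define
\begin{equation}
I(W)=W^{\rm non}\frac1E=W^{\rm non}\sum_{l\ge0}\frac{(-E^>)^l}{(E^<)^{l+1}},
\label{I}
\end{equation}
so that $[\hat H_0,I(W)]=W^{\rm non}$.

The dependence on $E^<$ adds at most $Cp\rho^2\le Cp^2$ sites to $X$ and at most $2\rho$ to its diameter. For $\kappa\le2/p^2$, this costs a constant factor in the norm. We expand every $E^>$ in Eq.~(\ref{I}) into the single-site contributions (\ref{far}). By Eq.~(\ref{tail}), each power of $E^>/E^<$ then multiplies the norm by at most $0.03e^\kappa<1/2$. Hence, if $G$ has order at most $p$,
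\begin{equation}
\|G^{\rm res}\|_\kappa+\|G^{\rm non}\|_\kappa+\|I(G)\|_\kappa\le C\|G\|_\kappa .
\label{split}
\end{equation}
The first two operations multiply the matrix elements $\langle n'|G|n\rangle$ by real symmetric functions of $(n,n')$, and $I$ multiplies them by a real antisymmetric one. For Hermitian $G$, the first two are thus Hermitian and $I(G)$ is anti-Hermitian.

We now iterate, starting from $G=\hat K$. Suppose that after $j<p$ steps the Hamiltonian is $\hat H_0+P$ with
\begin{equation}
P=\sum_{m\le j}G_m^{\rm res}+\sum_{m>j}G_m ,
\end{equation}
where the part $G_m$ of order $m$ in $G$ is Hermitian. With $S=I(G_{j+1})$, we obtain
\begin{align}
e^S(\hat H_0+P)e^{-S}={}&\hat H_0+P-G_{j+1}^{\rm non}\nonumber\\
&+\sum_{k\ge1}{\rm ad}_S^k\left[\frac P{k!}-\frac{G_{j+1}^{\rm non}}{(k+1)!}\right].
\end{align}
The last sum is Hermitian order by order and starts at order $j+2$. Adding it to $G$ completes step $j+1$.

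Let $\nu_j$ be the norm of $G$ after $j$ steps, taken at $\kappa_j=2/p^2-j/p^3$. Then $\nu_0\le Ct$, and Eqs.~(\ref{ad}) and (\ref{split}) with $\eta=p^{-3}$ give
\begin{equation}
\nu_{j+1}\le\nu_j+C\nu_j\sum_{k\ge1}(Cp^6\nu_j)^k .
\end{equation}
For small $tp^7$, induction shows that $\nu_j\le2\nu_0$ for all $j\le p$.

After $p$ steps, $\hat H(A)$ has been transformed into
\begin{equation}
\tilde H(A)=\hat H_0+D+R(A)+Y(A).
\label{normal}
\end{equation}
Here $D$ and $R$ contain the resonant terms of order at most $p$ with $\delta=0$ and $\delta\ne0$, respectively, and $Y$ contains the higher orders. All three are Hermitian and have norm at most $Ct$ at $\kappa=1/p^2$.

The diagonal operator $D$ does not depend on the twist. Indeed, $\delta=0$ implies that $d$ is a multiple of $L$, and $|d|\le p<L$. By translation invariance, the terms of $D$ and $R$ satisfy, for each site $i$,
\begin{equation}
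\sum_{W:\,i\in X}\!\!|W|\le Ctp^2,\quad\sum_{W:\,i\in X}\!\!|W|\,{\rm diam}X\le Ctp^3 .
\label{local}
\end{equation}
Since $m^23^{-m}\le Ce^{-p}$ for $m>p$, the operator norms of the remainder obey
\begin{equation}
\|Y\|+\|Y''\|\le Cte^{-p}N_L .
\label{Y}
\end{equation}

\section{Superfluid melting at arbitrary filling}
Apart from the remainder, the twist enters Eq.~(\ref{normal}) only through $R$. We must show that resonant moves are rarely available. The difficulty is that $2^L$ stripe configurations compete, with no gap between them that is uniform in $\mu$. We avoid identifying the winner by comparing each configuration with its own columns.

First we show that $D$ does not spoil Eq.~(\ref{Q}). Let $x_W$ be the column where the first hop of $W$ starts. Since $n^{(x)}$ is invariant under horizontal translations, $\bar D(n)=\sum_WW(n^{(x_W)})$, where $W(n)$ is the value of a diagonal term. Join each site of $X$ to column $x_W$ by a shortest horizontal path, going right in case of a tie. These paths contain at most $|X|\,{\rm diam}X$ bonds, and $W(n)=W(n^{(x_W)})$ unless one of them is broken. Summing over translates and using Eq.~(\ref{local}), we find
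\begin{equation}
|D(n)-\bar D(n)|\le Ctp^3N_b(n)\le\tfrac12Q(n).
\end{equation}
Moreover, changing one site of $n$ changes $L$ sites of a single $n^{(x)}$. It therefore changes $\bar D$ by at most $Ctp^2$.

Let $E_*$ be the minimum of $H_0+D$ over stripe configurations, and put $\Phi=\bar H_0+\bar D-E_*$. Then $\Phi\ge0$, because $\bar H_0+\bar D$ is an average over such configurations. The excess energy satisfies
\begin{equation}
\mathcal E\equiv H_0+D-E_*\ge\tfrac12Q+\Phi\ge\tfrac12\gamma N_b .
\label{excess}
\end{equation}

The central step is the following claim. For each configuration $n$, there is a set of sites $\Lambda(n)$ with
\begin{equation}
|\Lambda(n)|\le Cp^3\mathcal E(n)
\label{hit}
\end{equation}
such that every term of $R$ which does not annihilate $n$ changes a site in $\Lambda(n)$.

To prove it, note that such a term has $\delta\ne0$ with at most $2p$ non-zero entries, and that
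\begin{equation}
Q(\delta)+\delta\cdot Mn+\bar H_0(n+\delta)-\bar H_0(n)=E<\gamma .
\end{equation}
As $L>2p$, the integer function $\delta$ is non-constant on some row and jumps at least twice there. Equation (\ref{Q}) gives $Q(\delta)\ge2\gamma$. Hence either $\delta\cdot Mn\le-\gamma/2$, or $\delta$ lowers $\bar H_0$ by at least $\gamma/2$.

In the first case, $\delta$ changes a site with $|(Mn)_i|\ge\gamma/4p$. Since $0\le M\le C$, we have $\sum_i(Mn)_i^2\le CQ(n)$. There are thus at most $Cp^2Q(n)$ such sites, and we put them in $\Lambda(n)$.

For the second case, call a change of at most $2p$ sites of $n$ \emph{favorable} if it lowers $\bar H_0$ by at least $\gamma/2$. Choose a maximal family of favorable changes whose supports are more than a distance $r$ apart, and let $N_f$ be their number. Perform them all at once. Their mutual interaction in $\bar H_0$ is at most
\begin{equation}
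N_f\,p\sum_{|y|>r}|v(y)|\le\frac{CN_f\,p}r\le\frac{\gamma N_f}8
\end{equation}
if $r$ is a large enough constant times $p$. The change of $\bar D$ is at most $CN_ftp^3\le\gamma N_f/8$. So $\Phi$ decreases by at least $\gamma N_f/4$. It cannot become negative, and therefore $N_f\le4\Phi(n)/\gamma$.

By maximality, every favorable change touches a site within distance $r$ of the chosen supports. There are at most $Cpr^2N_f\le Cp^3\Phi(n)$ such sites. Adding them to $\Lambda(n)$ and using Eq.~(\ref{excess}) proves the claim.

Equations (\ref{local}) and (\ref{hit}) give $\sum_{n'}|R_{n'n}|\le Ctp^5\mathcal E(n)$. The same holds for $R''$ with an extra factor $d^2\le p^2$. Any Hermitian matrix obeys $|\langle\psi|R|\psi\rangle|\le\sum_n|\psi_n|^2\sum_{n'}|R_{n'n}|$. For small $tp^7$, we thus obtain the operator inequalities
\begin{equation}
\pm R\le\tfrac12\mathcal E,\qquad\pm R''\le\mathcal E .
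\label{relative}
\end{equation}

It remains to bound $\langle\mathcal E\rangle$ in the Gibbs state of $\tilde H(0)$. The optimal stripe configuration is a trial state in which $R$ has zero expectation, so $\Omega\le E_*+\|Y\|$. On the other hand, Eq.~(\ref{relative}) and the Gibbs variational principle for $\mathcal E/4$ give
\begin{align}
\Omega&\ge E_*-\|Y\|+\tfrac12\langle\mathcal E\rangle-T\mathcal S\nonumber\\
&\ge E_*-\|Y\|+\tfrac14\langle\mathcal E\rangle-T\ln{\rm Tr}\,e^{-\mathcal E/4T}.
\end{align}
Summing over one column and the broken bonds, we see from Eq.~(\ref{excess}) that the trace is at most $2^L(1+e^{-\gamma/8T})^{N_L}$. Consequently,
\begin{equation}
\langle\mathcal E\rangle\le8\|Y\|+4T\left(N_Le^{-\gamma/8T}+L\ln2\right).
\end{equation}

The operators $\tilde H(A)$ and $\hat H(A)$ have the same $\Omega(A)$. Applying Eq.~(\ref{dia}) to $\tilde H(A)$ yields $\Omega''(0)\le\langle\mathcal E\rangle+\|Y''\|$. With Eq.~(\ref{Y}), and with $g$ restored, we arrive at
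\begin{equation}
J_x,\,J_y\le C\left[t\,e^{-c(g/t)^{1/7}}+Te^{-\gamma g/8T}+\frac TL\right].
\label{J}
\end{equation}
For $T\le t\le g$, the second term is bounded by a constant times the first, and the third vanishes as $L\to\infty$. Equation (\ref{NK}) now gives Eq.~(\ref{main}).

No assumption was made about the phase. The bound covers uniform and modulated pairing, supersolids, and condensates of larger clusters. The proof applies unchanged to hard-core bosons, for which simulations with in-plane dipoles found no striped supersolid~\cite{Ohgoe}.

\section{Trapped system}
We finally allow any orientation $(\theta_P,\phi_P)$ and any potential $U_i$. Stripes need no longer be favored. We use instead that one hop detunes other hops through the dipolar tail, an effect known to slow down the dynamics of polar lattice gases~\cite{Li}.

Let $\ell=\lceil(g/t)^{1/9}\rceil$ and $L\ge g/t\ge1$. For each bond direction $\mathbf e$, we show that there is a vector $\mathbf a\in\{(1,0),(0,1),(1,1)\}$ such that any $\ell$ bonds $b_s=b+s\mathbf a$ parallel to $\mathbf e$ satisfy
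\begin{equation}
\Big|\frac1\ell\sum_{s=1}^\ell\langle\hat h_{b_s}\rangle\Big|\le C\left(\frac tg\right)^{1/18}
\label{trap}
\end{equation}
in every stationary state. We may assume that $g/t$ is large.

To choose $\mathbf a$, take $\mathbf e$ along $x$, the other case being symmetric. Let $\bm\alpha$ be the in-plane projection of the unit vector along the dipoles. At $(1,0)$ and $(0,1)$, the derivative $\partial_x^2V_D/g$ equals $12(1-3\alpha_x^2)$ and $-3-6\alpha_x^2+15\alpha_y^2$. Both vanish only if $\alpha_x^2=\alpha_y^2=1/3$. In that case $V_D=\pm2gxy/r^5$, and $\partial_x^2V_D\ne0$ at $(1,1)$. By compactness, one of the three vectors always has $|\partial_x^2V_D(\mathbf a)|\ge cg$.

A hop from $j$ to $i$ across $b$ changes $H_0$ by
\begin{equation}
\epsilon_b=U_i-U_j+\sum_{k\ne i,j}(V_{ik}-V_{jk})\hat n_k .
\end{equation}
A hop across a disjoint bond at distance $r$ shifts $\epsilon_b$ by a second difference of $V$, which is $O(gr^{-5})$. For two of our bonds separated by $s\mathbf a$, the shift is $\pm w(s)$ with
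\begin{equation}
w(s)=|s|^{-5}|\partial_x^2V_D(\mathbf a)|+O(g|s|^{-7})+O(gL^{-3}).
\end{equation}
Hence there is a constant $s_0\ge2$ such that the values $w(s)$ with $s_0\le s\le\ell$ are positive and more than $2\Delta$ apart, where $\Delta=cg\ell^{-6}$.

Let $f(\epsilon)=\epsilon/\max(\epsilon^2,\Delta^2)$ and $\chi(\epsilon)=1-\epsilon f(\epsilon)$. Then $0\le\chi\le1$, and $\chi$ vanishes for $|\epsilon|\ge\Delta$. Consider first the resonant part $\hat B=\sum_s\chi(\epsilon_{b_s})\hat h_{b_s}$.

Starting from a given configuration, a hop across $b_{s'}$ with $|s-s'|\ge s_0$ can leave $b_s$ resonant only if $w(s-s')$ is within $\Delta$ of the initial $|\epsilon_{b_s}|$. For each $s$, at most two such $s'$ qualify. Every column of $\hat B^2$ therefore has absolute sum at most $(2s_0+1)\ell$, and so $\|\hat B\|\le C\sqrt\ell$.

The remaining part is a commutator,
\begin{equation}
[1-\chi(\epsilon_b)]\hat h_b=[\hat H_0,\hat S_b],\quad
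\hat S_b=f(\epsilon_b)(\hat c_i^\dagger\hat c_j-\hat c_j^\dagger\hat c_i).
\end{equation}
In a stationary state its expectation is $-\langle[\hat K,\hat S_b]\rangle$. Since $|f|\le1/\Delta$ and $|f'|\le1/\Delta^2$, this is bounded by
\begin{equation}
Ct\sum_{\mathbf r}\min\left(\frac1\Delta,\frac g{\Delta^2r^5}\right)\le C\frac tg\left(\frac g\Delta\right)^{7/5}.
\end{equation}
The left side of Eq.~(\ref{trap}) is thus at most $C[\ell^{-1/2}+(t/g)\ell^{42/5}]$. Our choice of $\ell$ proves the inequality.

Equation (\ref{trap}) is local, so it holds in the center of a trap without a local density approximation. Averaging it over translations and using Eqs.~(\ref{NK}) and (\ref{kin}), we get
\begin{equation}
T_{\rm BKT}\le Ct\,(t/g)^{1/18}
\end{equation}
for every orientation and filling.

The infinite range is essential for Eq.~(\ref{trap}). For a repulsive interaction of finite range with $U_i=\mu=0$, particles placed on well separated bonds have energy $-t$ each. The kinetic energy per site of the ground state then stays of order $t$ for all $g$.

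\section{Conclusion}
We have shown that the BKT temperature of dipolar fermions in a square lattice does not saturate at strong coupling. The ratio $T_{\rm BKT}/t$ tends to zero for every orientation, uniformly in the filling. For dipoles tilted by at least $45^\circ$ toward a lattice axis, which includes the case studied in Ref.~\cite{Gadsbolle}, it is exponentially small in a power of $g/t$. Superfluidity should therefore be sought at intermediate coupling.

The stiffness bounds involve no approximation, and the criterion (\ref{NK}) is used only to convert them into temperatures. The exponents $1/7$ and $1/18$ are not optimized, and Eq.~(\ref{explicit}) is the useful bound at moderate coupling. Whether $T_{\rm BKT}$ is exactly zero beyond a finite coupling remains open.

\end{document}
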